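\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Opt}{\mathrm{OptComp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ii}{\mathrm{i}}

\title{Approximating the Optimal Composition of Differential Privacy\\
Below the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Murtagh and Vadhan (TCC'16) showed that the optimal privacy parameter $\epsilon_g$ for a
composition of $k$ arbitrary $(\epsilon_i,\delta_i)$-differentially private algorithms is
$\#$P-complete to compute, and they approximated it to accuracy $\eta$ in time roughly $k^3/\eta$.
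Later privacy accountants take time roughly $k/\eta$. We give a randomized algorithm that takes time
$\tO(k+\ell^2\eta^{-2/5})$, where the parameter $\ell\le k$ is logarithmic in the usual settings of
differential privacy. For $\delta_g\le1/2$ it makes no error in $\delta_g$. The exponent $2/5$ is
below the exponent $1/2$ that is needed just to tabulate a privacy curve by linear interpolation. We
also show that no exponent below $1/4$ is possible under the $m$-SUM hypothesis, and that any
exponent below $2/5$ would give a new algorithm for counting $m$-SUM solutions.
\end{abstract}

\section{Introduction}

A curator who answers many questions about one database has to keep track of the total privacy that
has been spent. Differential privacy makes this accounting possible. Call two databases
\emph{neighboring} if they differ in at most one row.

\begin{definition}[Differential Privacy \cite{DMNS06,DKMMN06}]
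A randomized algorithm $M$ is \emph{$(\epsilon,\delta)$-differentially private} if
$\Pr[M(D_0)\in S]\le e^\epsilon\Pr[M(D_1)\in S]+\delta$ whenever $D_0,D_1$ are neighboring and $S$ is
a set of outputs.
\end{definition}

Suppose that we run $k$ algorithms with parameters $(\epsilon_1,\delta_1),\ldots,(\epsilon_k,\delta_k)$
on the same data. Let $\Opt(\delta_g)$ be the least $\epsilon_g\ge0$ for which the combined output is
guaranteed to be $(\epsilon_g,\delta_g)$-differentially private, and let it be $\infty$ if there is
none. We leave the parameters $(\epsilon_i,\delta_i)$ out of the notation. The basic and advanced
composition theorems \cite{DKMMN06,DRV10} give upper bounds on $\Opt$. Kairouz, Oh, and Viswanath
\cite{KOV15} determined it when all the parameters are equal, and Murtagh and Vadhan determined it in
general.

\begin{theorem}[Optimal Heterogeneous Composition \cite{MV16}]\label{thm:char}
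Let $\epsilon_1,\ldots,\epsilon_k\ge0$ and $\delta_1,\ldots,\delta_k,\delta_g\in[0,1)$. Then
$\Opt(\delta_g)$ is the least $\epsilon_g\ge0$ satisfying
\begin{equation}\label{eq:char}
\frac{1}{\prod_i(1+e^{\epsilon_i})}\sum_{S\subseteq[k]}
\max\Big\{e^{\sum_{i\in S}\epsilon_i}-e^{\epsilon_g+\sum_{i\notin S}\epsilon_i},0\Big\}
\le\delta^*:=1-\frac{1-\delta_g}{\prod_i(1-\delta_i)}.
\end{equation}
\end{theorem}

Here $\delta^*\le\delta_g$ is what remains of $\delta_g$ after paying for the $\delta_i$. Murtagh and
Vadhan proved that computing $\Opt$ is $\#$P-complete, and they gave the following approximation.

\begin{theorem}[Approximate Composition \cite{MV16}]\label{thm:mv}
Given these parameters and $\eta\in(0,1)$, one can deterministically compute $\epsilon^*$ with
\begin{equation}\label{eq:mv}
\Opt(\delta_g)\le\epsilon^*\le\Opt(e^{-\eta/2}\delta_g)+\eta
\end{equation}
in $\tO(k^3\bar\epsilon(1+\bar\epsilon)/\eta)$ arithmetic operations, where
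$\bar\epsilon=\sum_i\epsilon_i/k$.
\end{theorem}

Accountants based on the fast Fourier transform \cite{KJH20} have since improved the dependence on
$k$, and they apply to more general mechanisms. When $\epsilon_i\approx1/\sqrt k$, Gopi, Lee, and
Wutschitz \cite{GLW21} need time $\tO(k^{1.5}/\eta)$, and Ghazi, Kamath, Kumar, and Manurangsi
\cite{GKKM22} need time $\tO(k/\eta)$. Both allow an additive error in $\delta_g$ and pay a power of
its logarithm. The closely related problem of counting knapsack solutions to relative error $\eta$
was recently solved in randomized time $\tO(k/\eta^2)$ by Jin, Park, and Saha \cite{JPS26}, and in
time $O(k+\eta^{-1-\kappa})$, for any fixed $\kappa>0$, by Chen, Ma, Mao, and Zhang \cite{CMMZ26}.

All these bounds are at least linear in $1/\eta$. Interpolating the privacy curve, as in
\cite{DGKKM22}, is more accurate than rounding it, but it has a limit of its own: a strongly convex
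curve needs order $\eta^{-1/2}$ linear pieces to be represented with error $\eta$. We call this the
square-root barrier.

\subsection{Our Results}

Our main result makes the dependence on $k$ additive and passes the square-root barrier. If
$\delta^*<0$ then $\Opt(\delta_g)=\infty$, and if $\delta^*=0$ then $\Opt(\delta_g)=\sum_i\epsilon_i$.
So we assume that $\delta^*>0$ and put
\[
\ell=\min\Big\{k,\ 1+\ln(1/\delta^*)+\sum_i\min\{1,\epsilon_i^2\}\Big\}.
\]

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\epsilon_1,\ldots,\epsilon_k\ge0$,
$\delta_1,\ldots,\delta_k,\delta_g\in[0,1)$ and $\eta\in(0,1)$, runs in time
\[
\tO\big(k+\ell^2\,\eta^{-2/5}\big)
\]
and with probability at least $2/3$ outputs $\epsilon^*$ satisfying \eqref{eq:mv}. If
$\delta_g\le1/2$, the guarantee is the stronger one
\begin{equation}\label{eq:strong}
\Opt(\delta_g)\le\epsilon^*\le\Opt(\delta_g)+\eta .
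\end{equation}
The notation $\tO$ hides only powers of $\log(k/\eta)$.
\end{theorem}

For $\delta_g\le1/2$ we have $\ell=O(1+\Opt(\delta_g)+\ln(1/\delta^*))$, by Fact \ref{fact:ell}. So
the time is $\tO(k+\eta^{-2/5})$ whenever $\Opt(\delta_g)$ and $\ln(1/\delta^*)$ are polylogarithmic,
and it is at most $\tO(k^2\eta^{-2/5})$ on every input. Unlike Theorem \ref{thm:mv}, our algorithm is
randomized. Taking the median of $O(\log(1/\beta))$ runs lowers the failure probability to any
$\beta$, for instance one far below $\delta_g$.

Our second result limits how far the exponent can fall. In the $m$-SUM problem we are given $n$
polynomially bounded integers and a target, and a solution is a choice of $m$ of the integers that
sum to the target.

\begin{theorem}\label{thm:hard}
Suppose that a randomized algorithm achieves \eqref{eq:mv} in time
$\mathrm{poly}(\text{input length})\cdot\eta^{-c}$, even just on instances with all $\delta_i=0$ and
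$\sum_i\epsilon_i\le1$.
\begin{enumerate}
\item If $c<1/4$, then for some $\kappa>0$ and all large $m$, $m$-SUM can be solved in randomized
time $O_m(n^{(1/2-\kappa)m})$.
\item If $c<2/5$, then for some $\kappa>0$ and all large $m$, the number of solutions of $m$-SUM with
integers in $[0,n^{m/2}]$ can be estimated to within $n^{(1/4-\kappa)m}$ in randomized time
$O_m(n^{(1/2-\kappa)m})$.
\end{enumerate}
\end{theorem}

The first conclusion contradicts the $m$-SUM hypothesis for large even $m$. (For odd $m$ the bound
$n^{\lceil m/2\rceil}$ has recently been beaten \cite{AW26,CIMY26}, but we know of no algorithm
faster than $n^{m/2}$.) In the second conclusion, dynamic programming and meet-in-the-middle both take
time about $n^{m/2}$, and the error allowed is less than the square root of the typical count. We know
of no such algorithm, but its nonexistence is not a standard hypothesis. Thus we do not prove that
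$2/5$ is optimal, and the gap between $1/4$ and $2/5$ remains open.

\paragraph{Techniques.}
The left side of \eqref{eq:char} is the expectation of a function of a weighted sum of independent
bits, and this function is smooth except at one point. If we smooth that point at width $1/T$, the
expectation can be computed in time about $k+T$. What remains is a bump of height $1/T$. To handle
it, we store only the $O(T)$ heavy entries of the distribution of each prefix sum. The part that we
miss is $O(1/T)$ at every point, so $T$ samples measure its effect to within $T^{-3/2}$. The total
error is $T^{-5/2}$. Doing this at every prefix would cost $kT$. Our main technical step, Lemmas
\ref{lem:few} and \ref{lem:sparse}, shows that polylogarithmically many prefixes suffice, whatever the
weights are.

Several ingredients are borrowed. Correcting a numerical approximation by sampling goes back to
Bakhvalov \cite{Bak59}, and the rate $T^{-5/2}$ is that of randomized quadrature for convex functions
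\cite{NP94}. Our telescoping estimator resembles those of \cite{BL15,CMMZ26}. Exponential tilting is
used for privacy accounting in \cite{AAC22,WMW23}, and for knapsack counting in \cite{JPS26,CMMZ26},
which have analogues of Lemma \ref{lem:tilt}. The decomposition into dyadic scales and the
entire-function expansion in Lemma \ref{lem:fold} appear in \cite{CMMZ26}. That paper also exploits
additive structure in the weights, by way of an inverse Littlewood--Offord theorem. Lemma
\ref{lem:sample} extends the Walsh--Hadamard sampler for fair bits in \cite{JPS26} to biased bits.
Lemma \ref{lem:sketch} is a Count-Min sketch \cite{CM05}, and the shifting argument in Lemma
\ref{lem:few} is in the style of Banaszczyk \cite{Ban93}.

\section{Technical Preliminaries}

\paragraph{Model of computation.}
As in Theorem \ref{thm:mv}, running time counts arithmetic operations on real numbers. We also count
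as one operation an evaluation of an elementary function, a uniform draw from $[0,1]$, and the
rounding of a polynomially bounded number to an integer. When a procedure that succeeds with
probability $2/3$ is called $\tO(1)$ times, we repeat each call and take the median, so we may assume
that all the calls succeed.

\paragraph{The privacy curve.}
Let $w_i=2\epsilon_i$, let $X_1,\ldots,X_k$ be independent bits with
$\Pr[X_i=1]=1/(1+e^{\epsilon_i})$, and define
\[
W=\sum_iw_iX_i,\qquad D(b)=\E\max\{1-e^{W-b},0\}.
\]
Taking $S=\{i:X_i=0\}$ shows that the left side of \eqref{eq:char} is
$D(\sum_i\epsilon_i-\epsilon_g)$. The function $D$ is continuous and strictly increases from $0$ to
$1$ on $[0,\infty)$. If $b^*$ denotes the solution of $D(b^*)=\delta^*$, then
\begin{equation}\label{eq:opt}
\Opt(\delta_g)=\max\Big\{0,\ \sum_i\epsilon_i-b^*\Big\}.
\end{equation}

\begin{fact}\label{fact:ell}
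If $\delta^*\le1/2$, then $\Pr[W\le b^*-2]<0.6$ and
$\sum_i\min\{1,\epsilon_i^2\}=O(1+\Opt(\delta_g))$.
\end{fact}
\begin{proof}
The first claim follows from $\delta^*\ge(1-e^{-2})\Pr[W\le b^*-2]$. Let $A$ be the sum in the second
claim. Since $\Var W\le4A$, Chebyshev's inequality gives $b^*\le\E W+2+\sqrt{10A}$. Also
$\sum_i\epsilon_i-\E W=\sum_i\epsilon_i\tanh(\epsilon_i/2)\ge0.46A$. Now apply \eqref{eq:opt}.
\end{proof}

\paragraph{Fourier analysis.}
We write $\phi_s$ for the centered Gaussian density of variance $s$, and
$\hat f(\xi)=\int f(y)e^{\ii\xi y}\,dy$. Poisson summation gives the following.

\begin{fact}\label{fact:gauss}
For $s\ge1$ and real $y,y'$, we have $\sum_{a\in\Z}\phi_s(y-a)=1+O(e^{-s})$ and
\[
\sum_{a\in\Z}\phi_s(y-a)\,\phi_s(a-y')=(1+O(e^{-s}))\,\phi_{2s}(y-y').
\]
\end{fact}

\begin{fact}[Nonuniform FFT, see \cite{DR93}]\label{fact:fft}
Given complex $c_1,\ldots,c_n$ and real $y_1,\ldots,y_n$, the sums $\sum_ic_ie^{\ii my_i}$ for all
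integers $|m|\le J$ can be computed to within $\rho\sum_i|c_i|$ in time
$(n+J)\,\mathrm{polylog}(J/\rho)$.
\end{fact}

For a proof, round each $y_i$ modulo $2\pi$ to a grid of $\Theta(J)$ points, expand in the rounding
error to order $O(\log(1/\rho))$, and apply one FFT for each order.

\section{Estimation of Smoothed Densities}\label{sec:core}

This section contains the core of the algorithm. It concerns an arbitrary weighted sum of independent
bits.

\begin{theorem}\label{thm:core}
Let $X_1,\ldots,X_k$ be independent bits with means $p_i\in(0,1/2]$, of which $N$ have $p_i<1/4$. Let
$S=\sum_ix_iX_i$ with $x_i\ge0$. Given a real $t$ and an integer $T\ge1$, one can estimate
$\E\phi_1(t-S)$ to within $(N+1)T^{-3/2}$, with probability at least $2/3$, in time
$\tO(k+(N+1)(N+T))$. Here $\tO$ hides powers of $\log(k+T+\sum_ix_i)$.
\end{theorem}

Let $U=\max\{U_0,\,k+T+\sum_ix_i\}$ and $\Lambda=\lceil C\ln U\rceil$. A quantity is
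\emph{negligible} if it is at most $U^{O(1)}e^{-\Omega(\Lambda)}$, with absolute implied constants.
We fix a large constant $C$, so that every negligible quantity below is at most $U^{-20}$. We then fix
$U_0$ so that $\Lambda^{20}\le U$.

For the rest of the section, multiply $t$ and all the $x_i$ by $2\sqrt\Lambda$. After this
$\sum_ix_i\le U^2/4$, and we may assume $|t|\le U^2$, since otherwise the answer is negligible. A
\emph{block} is an interval $I=(j,j']$ of indices. Put $S_I=\sum_{i\in I}x_iX_i$ and $S_j=S_{(0,j]}$,
and define
\[
u_j(y)=\E\phi_{4\Lambda}(y-S_j),\qquad v_j(y)=\E\phi_{2\Lambda}(y-S_j).
\]
The number that we want is $2\sqrt\Lambda\,u_k(t)$. A \emph{convolution vector} is a vector of the form
\[
z(b)=\sum_{a\in\Z}c(a)\,\E\phi_s(b-a-S_I)\qquad(b\in\Z),
\]
where $s\in\{\Lambda,2\Lambda\}$, and $c\ge0$ is supported in $[-U^2/2,U^2/2]$ and has $\|c\|_1\le3$.
Its \emph{size} is $|I|+|\mathrm{supp}\,c|$. For example, $v_j$ restricted to $\Z$ is a convolution
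vector. Every convolution vector has negligible mass outside $[-U^2,U^2]$.

We prove Theorem \ref{thm:core} from six lemmas. The first four are algorithmic.

\begin{lemma}\label{lem:fold}
Given a convolution vector $z$ of size $n$ and a positive integer $P\le U^3$, one can compute the
\emph{fold} $z^P(r)=\sum_{b\equiv r\ (\mathrm{mod}\ P)}z(b)$ for all $r$, up to negligible error, in
time $\tO(n+P)$.
\end{lemma}

\begin{lemma}\label{lem:sketch}
Given a convolution vector $z$ of size $n$ and a positive integer $K\le U^2$, one can build in time
$\tO(n+K)$ a \emph{sketch}. It provides a verdict, pass or fail, and any entry of a vector $\tilde z$
in time $\tO(1)$. Except with negligible probability:
\begin{enumerate}
\item[(a)] $\|\tilde z-z\|_\infty\le\|z\|_1/K+U^{-6}$;
\item[(b)] if $z$ has mass at most $U^{-10}$ outside some set of $K$ integers, the sketch passes;
\item[(c)] if the sketch passes, then $\|\tilde z-z\|_\infty\le U^{-6}$.
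\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sample}
Given a block $I$ and a power of two $n\ge4$, one can generate in time $\tO(|I|+n)$ a \emph{batch} of
$n$ random numbers, each distributed as $S_I$. For every function $F$, the average of $F$ over the
batch has variance at most $40\Var F(S_I)/n$.
\end{lemma}

\begin{lemma}\label{lem:heavy}
Given $j$, one can compute in time $\tO(j+T)$ a vector $c_j\ge0$ on $\Z$ such that, except with
negligible probability, every integer $a$ satisfies
\[
|c_j(a)-v_j(a)|\le3/T,\qquad c_j(a)\le2v_j(a),\qquad c_j(a)\ne0\ \Rightarrow\ v_j(a)\ge1/T.
\]
\end{lemma}

In particular $c_j$ has at most $2T$ nonzero entries. We would like to push $c_j$ through a whole
block $I=(j,j']$ in one step, that is, to compute the convolution vector
\begin{equation}\label{eq:zI}
z_I(b)=\sum_ac_j(a)\,\E\phi_\Lambda(b-a-S_I).
\end{equation}
By Lemma \ref{lem:sketch}, this is possible when $z_I$ is sparse. The last two lemmas say that it
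usually is. Define
\[
q_I(\xi)=\sum_{i\in I}p_i(1-\cos x_i\xi),\qquad Q_j(\xi)=\xi^2+q_{(0,j]}(\xi),\qquad
\Gamma_j=\{\xi:Q_j(\xi)\le\Lambda\}.
\]
Since $|\E e^{\ii\xi x_iX_i}|^2=1-2p_i(1-p_i)(1-\cos x_i\xi)$ and $p_i\le1/2$, we have
\begin{equation}\label{eq:decay}
|\E e^{\ii\xi S_I}|\le e^{-q_I(\xi)/2}.
\end{equation}
So $\Gamma_j$ contains every frequency at which $\hat v_j$ matters.

\begin{definition}
Let $\gamma=\Lambda^{-9}$. A block $I=(j,j']$ is \emph{quiet} if $q_I(\xi)\le\gamma$ for all
$\xi\in\Gamma_j$.
\end{definition}

\begin{lemma}\label{lem:few}
Any family of disjoint blocks contains at most $\Lambda^{11}$ blocks that are not quiet.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Suppose that $I=(j,j']$ is quiet, that $p_i\ge1/4$ for all $i\in I$, and that $c_j$ satisfies the
conclusion of Lemma \ref{lem:heavy}. Then $z_I$ has negligible mass outside some set of $\Lambda^7T$
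integers.
\end{lemma}

\noindent We now prove the lemmas in order and then deduce the theorem.

\begin{proof}[Proof of Lemma \ref{lem:fold}]
Let $\xi_m=2\pi m/P$ and $\chi(\xi)=\E e^{\ii\xi S_I}$. By Poisson summation,
\[
z^P(r)=\frac1P\sum_{m\in\Z}\Big(\sum_ac(a)e^{\ii\xi_ma}\Big)\chi(\xi_m)\,e^{-s\xi_m^2/2}\,e^{-\ii\xi_mr}.
\]
The terms with $|m|>P$ are negligible. By Fact \ref{fact:fft}, it suffices to compute $\chi(\xi_m)$
for all $|m|\le P$.

Write $\chi(\xi)=\prod_{i\in I}(1+\zeta_i)$ with $\zeta_i=p_i(e^{\ii\xi x_i}-1)$, and let
$\sigma_h=\sum_i\zeta_i^h$. By the binomial theorem, $\sigma_h$ is a combination of $h+1$ sums of the
kind in Fact \ref{fact:fft}. So we can compute $\sigma_1,\ldots,\sigma_{12\Lambda}$ at all the points
$\xi_m$, to within $(2k)^{-C'\Lambda}$ for any constant $C'$, in time $\tO(n+P)$.

Fix $\xi=\xi_m$ and note that $q_I(\xi)=-\mathrm{Re}\,\sigma_1$. If the computed value of $q_I(\xi)$
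exceeds $2\Lambda+1$, then $\chi(\xi)$ is negligible by \eqref{eq:decay}. Otherwise
$\sum_i|\zeta_i|^2\le q_I(\xi)\le3\Lambda$. Consider the entire function
\[
\Psi(y)=\prod_i(1+y\zeta_i)e^{-y\zeta_i}=\sum_{h\ge0}\Psi_hy^h .
\]
The inequality $|(1+\zeta)e^{-\zeta}|\le e^{|\zeta|^2/2}$ gives $|\Psi(y)|\le e^{6\Lambda}$ for
$|y|=2$, and hence $|\Psi_h|\le e^{6\Lambda}2^{-h}$. Now $\chi(\xi)=e^{\sigma_1}\Psi(1)$ and
$|e^{\sigma_1}|\le1$, so the terms with $h>12\Lambda$ contribute negligibly. The other coefficients
follow from $\Psi_0=1$ and $h\Psi_h=\sum_{r=2}^h(-1)^{r-1}\sigma_r\Psi_{h-r}$. As $|\sigma_r|\le k$,
this recursion amplifies errors by at most $(2k)^{O(\Lambda)}$, which a large $C'$ absorbs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sketch}]
Draw $\Lambda$ primes independently and uniformly from the first $K\Lambda$ primes, and compute the
fold of $z$ modulo each of them. For $|b|\le U^2$, let $\tilde z(b)$ be the least of the values
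$z^P(b\bmod P)$. Let $\tilde z(b)=0$ for other $b$. Put $\tau=U^{-10}$. The sketch passes if every
computed fold has at most $K$ entries above $2\tau$. Part (b) is then immediate.

The difference of two distinct integers in $[-U^2,U^2]$ has at most $\Lambda/100$ prime factors. So
they collide modulo a random prime with probability at most $1/(100K)$. Let $\theta$ be the mass of
$z$ on $[-U^2,U^2]$ outside its $2K$ largest entries there. For fixed $b$ and one prime, $b$ collides
with another index among those $2K$ with probability at most $1/50$. By Markov's inequality, the
remaining colliding mass exceeds $\theta/K$ with probability at most $1/100$. A fold never
underestimates an entry. So, except with negligible probability, $\|\tilde z-z\|_\infty$ is at most
$\theta/K$ plus a negligible amount. This proves (a).

If at most $2K$ entries in $[-U^2,U^2]$ exceed $3\tau$, then $\theta\le7U^{-8}$, and (c) follows.
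Otherwise fix $2K$ such entries. For one prime, the expected number of them that collide with another
of them is at most $K/25$. So with probability at least $1/2$ they occupy more than $K$ residues.
Hence the sketch passes with probability at most $2^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Let $G$ be the group $\mathbb F_2^{\log_2n}$. Partition it uniformly at random into classes of sizes
$1,2,4,\ldots,n/2$ and one spare point, which is a class by itself. For $i\in I$, let $A_i$ be the
union of the classes given by the binary digits of $\lfloor np_i\rfloor$, and add the spare point to
$A_i$ with probability $np_i-\lfloor np_i\rfloor$. Choose $s_i\in G$ uniformly. All these choices are
independent. For $a\in G$, let $X_i^a$ indicate the event $a+s_i\in A_i$. The batch consists of the
sums $\sum_ix_iX_i^a$. Each class contributes one convolution over $G$ to this vector of sums, so the
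Walsh--Hadamard transform computes it in time $\tO(|I|+n)$.

Condition on the partition. The families $(X_i^a)_{a\in G}$ are then independent for different $i$,
and $X_i^a$ has mean $p_i$. So each sum has the right law. The correlation of $X_i^a$ and $X_i^{a+d}$ is
\[
\varrho_i(d)=\frac{J_i(d)-np_i^2}{np_i(1-p_i)},\qquad\text{where }
J_i(d)=\E\big[\,|A_i\cap(A_i+d)|\ \big|\ \text{partition}\big].
\]
Let $m_i=|A_i|$, so that $\E m_i=np_i$ and $\Var m_i\le np_i$. Since
$\sum_d|A_i\cap(A_i+d)|=m_i^2$, we have $\sum_d\varrho_i(d)\le2$.

Next we average over the partition. A shift $d\ne0$ splits $G$ into $n/2$ pairs. For a uniformly
random set $A$ of size $m$, the number $|A\cap(A+d)|$ is twice the number of pairs inside $A$. Its
mean is $m(m-1)/(n-1)$. The events that different pairs lie in $A$ are negatively correlated, so its
variance is at most twice its mean. Now $J_i(d)$ is a convex combination of two such variables, with
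$m=\lfloor np_i\rfloor$ and $m=\lfloor np_i\rfloor+1$, and in both cases $m(m-1)\le2n^2p_i^2$.
Therefore
\[
\Var J_i(d)\le8np_i^2,\qquad
|\E J_i(d)-np_i^2|=\frac{|\Var m_i-np_i(1-p_i)|}{n-1}\le2p_i .
\]
Thus $\E\varrho_i(d)^2\le36/n$ for $d\ne0$, and $\E\sum_d\varrho_i(d)^2\le37$.

Finally, expand $F(S_I)$ in the orthonormal basis
$\prod_{i\in R}(X_i-p_i)/\sqrt{p_i(1-p_i)}$, $R\subseteq I$, with coefficients $F_R$. Given the
partition, the batch average has mean $F_\emptyset$ and variance
\[
\frac1n\sum_{R\ne\emptyset}F_R^2\sum_d\prod_{i\in R}\varrho_i(d).
\]
The inner sum is at most $2$ if $|R|=1$. If $R$ has two distinct elements $i$ and $i'$, it is at most
$\frac12\sum_d(\varrho_i(d)^2+\varrho_{i'}(d)^2)$, whose expectation is at most $37$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heavy}]
Lemma \ref{lem:sketch}(a) with $K=2T$ gives $\tilde v_j$ within $1/T$ of $v_j$ on $\Z$. Draw $\Lambda$
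independent batches of $S_j$, each of size between $80T$ and $160T$. Call an integer a
\emph{candidate} if it is within $\Lambda$ of a sample. If $v_j(a)\ge2/T$, then
$\Pr[|S_j-a|\le\Lambda]\ge1/T$, and by Chebyshev's inequality each batch makes $a$ a candidate with
probability at least $1/2$. So all such $a$ are candidates, except with negligible probability. Set
$c_j(a)=\tilde v_j(a)$ if $a$ is a candidate and $\tilde v_j(a)\ge2/T$, and set $c_j(a)=0$ otherwise.
Every $a$ with $v_j(a)\ge3/T$ is kept, and every $a$ that is kept has $v_j(a)\ge1/T$. The three claims
follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
We use the potential $\Phi_j=\int e^{-Q_j(\xi)/\Lambda}\,d\xi$, which is nonincreasing in $j$. Since
$Q_0(\xi)=\xi^2$ and $Q_k(\xi)\le U^4\xi^2$, we have $\Phi_k\ge\Phi_0/U^2$.

Suppose that $I=(j,j']$ is not quiet, and choose $\xi_0\in\Gamma_j$ with $q_I(\xi_0)>\gamma$. Let
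$\pi$ be the probability measure with density $e^{-Q_j/\Lambda}/\Phi_j$, and let
$E=\{\xi:q_I(\xi)\le\gamma/4\}$. The formula $q_I(\xi)=\frac12\sum_ip_i|1-e^{\ii x_i\xi}|^2$ shows that
$\sqrt{q_I}$ is even and subadditive. Hence both $E+\xi_0$ and $E-\xi_0$ lie in the complement $E^c$.
The inequality $(1-\cos x_i\xi)(1-\cos x_i\xi_0)\ge0$ gives
\[
Q_j(\xi+\xi_0)+Q_j(\xi-\xi_0)\le2Q_j(\xi)+2Q_j(\xi_0).
\]
By the inequality of arithmetic and geometric means,
\[
2\pi(E^c)\ge\pi(E+\xi_0)+\pi(E-\xi_0)\ge2e^{-Q_j(\xi_0)/\Lambda}\,\pi(E)\ge2e^{-1}\pi(E).
\]
So $E^c$ has measure at least $1/4$, and
\[
\frac{\Phi_{j'}}{\Phi_j}=\int e^{-q_I/\Lambda}\,d\pi
\le1-\frac{1-e^{-\gamma/(4\Lambda)}}4\le1-\frac{\gamma}{32\Lambda}.
\]
This can happen for at most $64\Lambda\ln U/\gamma\le\Lambda^{11}$ disjoint blocks.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Let $\beta=\Lambda^{-4}$ and define
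\[
d(y)=|y|/U^3+\sup_{\xi\in\Gamma_j}|1-e^{\ii\xi y}| .
\]
This function is even and subadditive. Since $\Gamma_j\subseteq[-\sqrt\Lambda,\sqrt\Lambda]$, it
satisfies $d(y)\le2\sqrt\Lambda|y|$. We show that $S_I$ is concentrated on a $d$-ball of radius
$\beta$, and that $v_j$ lies below a function that changes little across such balls.

\textbf{Step 1: concentration.} Fix $\xi\in\Gamma_j$, and let $\theta_i\in[-\pi,\pi]$ be congruent to
$x_i\xi$ modulo $2\pi$. As $1-\cos\theta_i\ge2\theta_i^2/\pi^2$ and $p_i\ge1/4$, quietness gives
$\sum_{i\in I}\theta_i^2\le20\gamma$. Let $S_I'$ be formed from independent copies $X_i'$ of the bits.
Then
\[
|1-e^{\ii\xi(S_I-S_I')}|\le\Big|\sum_{i\in I}\theta_i(X_i-X_i')\Big|.
\]
By Hoeffding's inequality, this exceeds $\beta/3$ with probability at most
$2e^{-\beta^2/(360\gamma)}=2e^{-\Lambda/360}$. Take a union bound over a $U^{-3}$-net of $\Gamma_j$.
Since $|S_I-S_I'|\le U^2$ and $1/U\le\beta/3$, we get $d(S_I-S_I')\le\beta$ except with negligible
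probability. Fixing the best value $y_0$ of $S_I'$, we conclude that $\Pr[d(S_I-y_0)>\beta]$ is
negligible.

\textbf{Step 2: a slowly varying majorant.} Let $g$ be the probability density proportional to
$e^{-d/\beta}$. The normalizing integral is at least $\beta/\sqrt\Lambda\ge1/U$, so
\[
\int g\,e^{d/(2\beta)}\le U\int e^{-|y|/(2\beta U^3)}\,dy\le U^4 .
\]
Jensen's inequality gives $\int g\,d\le8\beta\ln U\le\Lambda^{-3}$. Therefore
$|1-\hat g(\xi)|\le\Lambda^{-3}$ for all $\xi\in\Gamma_j$.

Let $a_1,\ldots,a_\Lambda$ be the Lagrange coefficients that extrapolate a polynomial of degree less
than $\Lambda$ from the nodes $1,4,9,\ldots,\Lambda^2$ to the point $0$. Explicitly,
\[
a_r=\prod_{h\ne r}\frac{h^2}{h^2-r^2},\qquad
|a_r|=\frac{2(\Lambda!)^2}{(\Lambda-r)!\,(\Lambda+r)!}\le2 .
\]
Put $\Theta(\zeta)=1-\sum_ra_r\zeta^{r^2}$. Applying the extrapolation identity to falling factorials
shows that $\Theta$ vanishes to order $\Lambda$ at $\zeta=1$. On the disc $|\zeta-1|\le\Lambda^{-2}$ we
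have $|\Theta|\le1+2e\Lambda$. So by the Schwarz lemma,
$|\Theta(\hat g(\xi))|\le(1+2e\Lambda)\Lambda^{-\Lambda}$ for $\xi\in\Gamma_j$. For $\xi\notin\Gamma_j$
we have $|\Theta(\hat g(\xi))|\le1+2\Lambda$, while \eqref{eq:decay} gives
$|\hat v_j(\xi)|\le e^{-\xi^2-\Lambda/2}$. Hence $\int|\hat v_j\,\Theta(\hat g)|$ is negligible. By
Fourier inversion, $v_j$ is uniformly within a negligible amount of $\sum_ra_r\,g^{*r^2}*v_j$, where
$g^{*h}$ is the $h$-fold convolution of $g$. So, up to a negligible amount,
\[
v_j\le F:=2\sum_{r=1}^\Lambda g^{*r^2}*v_j .
\]
We have $\int F=2\Lambda$. Also $F$ is the convolution of $g$ with a nonnegative function, so it
inherits from $g$ the property $F(y+y')\ge e^{-d(y')/\beta}F(y)$.

\textbf{Step 3: counting.} Let $\mathcal A=\{a+y:c_j(a)\ne0,\ d(y)\le\beta\}$. If $c_j(a)\ne0$, then
$F(a)\ge1/(2T)$. So $F\ge e^{-2}/(2T)\ge1/(15T)$ at every point within distance
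$\beta/(2\sqrt\Lambda)$ of $\mathcal A$. Comparing with $\int F$, a subset of $\mathcal A$ whose points
are at distance at least $1$ from each other has at most $30\Lambda^{5.5}T$ elements. Hence at most
$\Lambda^7T$ integers lie within $\Lambda$ of $y_0+\mathcal A$. By Step 1 and the Gaussian tail bound,
$z_I$ has negligible mass on all the other integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Renumber the bits so that the $N$ with $p_i<1/4$ come first. We compute each $c_j$ once, when it is
first needed. There are $O(k)$ possible calls to Lemmas \ref{lem:sketch} and \ref{lem:heavy}, so we
may assume that none of their exceptional events occurs. We abort if the time bound is exceeded.

\textbf{Choosing blocks.} Accept the singleton blocks $\{1\},\ldots,\{N\}$, and process $(N,k]$
recursively as follows. Accept a singleton at once. For a longer block $I$, sketch the vector $z_I$
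of \eqref{eq:zI} with $K=\Lambda^7T$. Accept $I$ if the sketch passes. Otherwise reject it and process
its two halves. By Lemmas \ref{lem:sparse} and \ref{lem:sketch}(b), a rejected block is not quiet. By
Lemma \ref{lem:few}, at most $\Lambda^{11}$ blocks are rejected at each depth. So the accepted blocks
partition $[k]$ into at most $N+\Lambda^{12}$ parts. Finding them, and computing $c_j$ at all their
endpoints, takes time $\tO(k+(N+1)(N+T))$.

\textbf{The estimator.} For each endpoint $j$, define
\[
H_j(y)=\sum_ac_j(a)\,\phi_{2\Lambda}(y-a),\qquad R_j=t-S_{(j,k]}.
\]
Fact \ref{fact:gauss} and Lemma \ref{lem:heavy} give $\|H_j-u_j\|_\infty\le4/T$. For an accepted block
$I=(j,j']$, define the residual
\[
r_I(y)=\E H_j(y-S_I)-H_{j'}(y).
\]
Since $\E u_j(y-S_I)=u_{j'}(y)$, we have $\|r_I\|_\infty\le8/T$. Moreover
$\E r_I(R_{j'})=\E H_j(R_j)-\E H_{j'}(R_{j'})$. These differences telescope, so
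\begin{equation}\label{eq:tele}
u_k(t)=\E u_0(R_0)=H_k(t)+\E(u_0-H_0)(R_0)+\sum_{I=(j,j']}\E r_I(R_{j'}).
\end{equation}

Every function in \eqref{eq:tele} after the last equality sign can be evaluated at a point in time
$\tO(1)$, with error $O(U^{-6})$. For $H_j$ we sum over the integers within $\Lambda$ of the point. If
$I$ is a singleton, then $r_I$ requires three such evaluations. Otherwise, Fact \ref{fact:gauss} shows
that $\E H_j(y-S_I)$ is negligibly close to $\sum_bz_I(b)\phi_\Lambda(y-b)$, and we use Lemma
\ref{lem:sketch}(c).

We estimate each expectation on the right of \eqref{eq:tele} from $n=\Theta(T)$ fresh samples. For
each of the $\tO(1)$ endpoints $j>N$, draw a batch of $S_{(j,k]}$. For the endpoints $j\le N$, draw a
single batch of $S_{(N,k]}$ and extend each sample by independently drawn bits $X_1,\ldots,X_N$. This
takes time $\tO(k+(N+1)T)$. By Lemma \ref{lem:sample} and the law of total variance, each average has
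variance at most $41(8/T)^2/n=O(T^{-3})$. Standard deviations are subadditive, so Chebyshev's
inequality bounds the total error by $O((N+\Lambda^{12})T^{-3/2})$ with probability $0.9$. Running the
algorithm with $T$ larger by a polylogarithmic factor absorbs the powers of $\Lambda$, including the
scaling factor $2\sqrt\Lambda$.
\end{proof}

\section{Approximation of OptComp}

To find $b^*$ we need to estimate $D(b)$ with an error far below $\delta^*$, which may itself be tiny.
For $\lambda\ge1/2$, let $\E_\lambda$ and $\Pr_\lambda$ refer to independent bits with means
$p_i=1/(1+e^{\lambda w_i})$. The original distribution is the case $\lambda=1/2$. Put
\[
A(\lambda)=\sum_i\min\{1,(\lambda w_i)^2\},\qquad
B_\lambda(b)=\frac1\lambda\,\E_{1/2}\,e^{(\lambda-1/2)(b-W)} .
\]
The number $B_\lambda(b)$ can be computed in time $O(k)$. For every function $h$,
\begin{equation}\label{eq:tilt}
\E_{1/2}\,h(W)=\lambda B_\lambda(b)\cdot\E_\lambda\big[e^{-(\lambda-1/2)(b-W)}h(W)\big].
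\end{equation}
Theorem \ref{thm:main} follows from two lemmas. The first estimates $D(b)$ on the scale of
$B_\lambda(b)$, and the second says that this scale is fine enough for a suitable $\lambda$.

\begin{lemma}\label{lem:est}
Given $b$, $\lambda\ge1/2$, $\alpha\in(0,1)$ and $\bar A\ge\max\{1,A(\lambda)\}$, one can estimate
$D(b)$ to within $\alpha B_\lambda(b)$, with probability at least $2/3$, in time
$\tO(k+\bar A^2+\bar A^{6/5}\alpha^{-2/5})$. Here $\tO$ hides powers of $\log(k\lambda\bar A/\alpha)$.
\end{lemma}

\begin{lemma}\label{lem:tilt}
There is a constant $C_1\ge1$ with the following property. Suppose that $\delta^*\le1/2$ and
$b^*\ge\eta/2$, and let $L=\ln(16k/\eta)$. Then some $\lambda\in[1/2,8k/\eta]$ satisfies
$A(\lambda)\le C_1\ell$ and
\[
\delta^*-D(b)\ge\frac{\eta}{C_1\ell^2L^4}\,B_\lambda(b)\qquad\text{for all }b\le b^*-\eta/2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:est}]
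Let $x_i=\lambda w_i$, $S=\sum_ix_iX_i$, $Y=\lambda b-S$, $\mu=1-1/(2\lambda)$ and
$\nu=1+1/(2\lambda)$. By \eqref{eq:tilt}, $D(b)=B_\lambda(b)\,\E_\lambda f(Y)$, where $f(y)=0$ for
$y\le0$ and
\[
f(y)=\frac{e^{-\mu y}-e^{-\nu y}}{\nu-\mu}=\int_0^ye^{-\mu(y-y')-\nu y'}\,dy'\in[0,1]
\qquad\text{for }y>0 .
\]
We must estimate $\E_\lambda f(Y)$ to within $\alpha$. Set to zero every bit with
$x_i>\ln(4k/\alpha)$. This changes the expectation by at most $\alpha/4$, and afterwards
$\sum_ix_i^2=\tO(\bar A)$. At most $\bar A$ bits have $p_i<1/4$, because this forces $x_i>1$.

Define
\[
F_s(y)=e^{\mu\nu s/2}(f*\phi_s)(y+s),\qquad\psi_s(y)=\tfrac12e^{\mu\nu s/2}\phi_s(y+s).
\]
As a distribution, $f''+2f'+\mu\nu f$ is the unit mass at $0$. Together with the heat equation
$\partial_s\phi_s=\phi_s''/2$, this gives $\partial_sF_s=\psi_s$. Let $T$ be an integer to be chosen
later, and let $s_0=1/(\bar AT^2)$. Then
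\begin{equation}\label{eq:heat}
\E_\lambda f(Y)=\E_\lambda F_{s_0}(Y)-\int_0^{s_0}\E_\lambda\psi_s(Y)\,ds .
\end{equation}

\textbf{The first term.} Use the notation of Section \ref{sec:core} for the weights $x_i/\sqrt{s_0}$.
After the rescaling there, the weights are $x_i/h$ with $h=\sqrt{s_0/(4\Lambda)}$. By Fact
\ref{fact:gauss}, up to a negligible error,
\[
\E_\lambda(f*\phi_{s_0})(Y+s_0)=\sum_{a\in\Z}v_k(a)\,(f*\phi_{s_0/2})(\lambda b+s_0-ha).
\]
By Hoeffding's inequality, $v_k$ has negligible mass outside a window of $P=\tO(\bar AT)$ consecutive
integers around $\E_\lambda S/h$. So its fold modulo $P$ gives the entries in that window, by Lemma
\ref{lem:fold}. The function $f*\phi_{s_0/2}$ has a closed form in terms of the Gaussian distribution
function, so power series evaluate it to negligible error in time $\tO(1)$. Thus we obtain the first
term of \eqref{eq:heat} with error $O(T^{-5/2})$ in time $\tO(k+\bar AT)$.

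\textbf{The integral.} Since $\psi_s\le s^{-1/2}$ for $s\le1$, the range $s\le s_0T^{-3}$ contributes
$O(\sqrt{s_0}\,T^{-3/2})$. Cover the rest by $O(\log T)$ intervals $[\sigma,2\sigma]$ with
$\sigma=s_0/2,s_0/4,\ldots$. On the complex disc $|s-3\sigma/2|\le\sigma$ we have
$\mathrm{Re}(1/s)\ge2/(5\sigma)$. There, for all real $y$,
\[
|\psi_s(y)|=O\big(\sigma^{-1/2}e^{-y^2/(5\sigma)-y}\big)=O(\sigma^{-1/2}).
\]
So on $[\sigma,2\sigma]$ the integrand is within $O(2^{-n}\sigma^{-1/2})$ of its Taylor polynomial of
degree $n$. Take $n=\lceil2\log_2T\rceil$, and use a quadrature rule with $n+1$ nodes and positive
weights that is exact in degree $n$, such as Fej\'er's rule. Its error is $O(\sqrt\sigma\,T^{-2})$.

For a node $s$ we have $\phi_s(y)=s^{-1/2}\phi_1(y/\sqrt s)$. So Theorem \ref{thm:core} estimates
$\E_\lambda\psi_s(Y)$ to within $O(\bar AT^{-3/2}\sigma^{-1/2})$ in time $\tO(k+\bar A^2+\bar AT)$.
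The quadrature weights sum to $\sigma$. Summing over $\sigma$, the error in the integral is
\[
O\big(\bar A\sqrt{s_0}\,T^{-3/2}\big)=O\big(\bar A^{1/2}T^{-5/2}\big).
\]
Choosing $T$ to be a large constant times $\bar A^{1/5}\alpha^{-2/5}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Write $x_i=\lambda w_i$ and $Y=\lambda(b^*-W)$. Let $g$ equal $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$, and be linear in between. Put $G(\lambda)=\E_\lambda g(Y)$. By Fact \ref{fact:ell},
$G(1/2)<0.6$. At $\lambda=8k/\eta$ we have $\lambda b^*\ge2k+2$ and
$\E_\lambda[\lambda W]\le\sum_ix_ie^{-x_i}\le k/e$, so Markov's inequality gives $G>0.8$. The function
$G$ is continuous and piecewise smooth, and $\ln\lambda$ ranges over an interval of length $L$. Hence
there is a point $\lambda$ at which $G$ is smooth and
\[
G(\lambda)\le0.8,\qquad\lambda G'(\lambda)\ge1/(5L).
\]
Fix this $\lambda$ and write $A=A(\lambda)$.

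We first bound $A$. We have $\Var_\lambda Y\le\sum_ix_i^2e^{-x_i}\le A$ and $\Pr_\lambda[Y<2]\ge0.2$,
so $\E_\lambda Y\le2+\sqrt{5A}$. By \eqref{eq:tilt}, the relative entropy of the tilted bits with
respect to the original bits is
\[
\mathrm{KL}=\Big(1-\frac1{2\lambda}\Big)\E_\lambda Y-\ln(\lambda B_\lambda(b^*))
\le2+\sqrt{5A}+\ln(1/\delta^*).
\]
Here we used the Chernoff bound $\delta^*\le\Pr_{1/2}[W\le b^*]\le\lambda B_\lambda(b^*)$. The number
$\frac12-p_i=\frac12\tanh(x_i/2)$ lies between $\frac15\min\{1,x_i\}$ and $\frac12\min\{1,x_i\}$.
Pinsker's inequality in each coordinate and the triangle inequality now give
\[
\sqrt A/5\le\sqrt{A(1/2)}/2+\sqrt{\mathrm{KL}/2}.
\]
So $A=O(1+\ln(1/\delta^*)+A(1/2))$. Since $A(1/2)=\sum_i\min\{1,\epsilon_i^2\}$ and $A\le k$, we get
$A=O(\ell)$.

Next we bound $\rho=\E_\lambda[e^{-2Y}\mathbf 1_{Y\ge1}]$ from below. Differentiating $G$ gives
\begin{align*}
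\lambda G'(\lambda)&=\E_\lambda[Yg'(Y)]
+\sum_ix_ip_i\,\E_\lambda\big[(g(Y)-g(Y-x_i))\mathbf 1_{X_i=0}\big]\\
&\le2\Pr\nolimits_\lambda[1\le Y\le2]
+\sum_ix_ie^{-x_i}\min\{1,x_i\}\Pr\nolimits_\lambda[1\le Y\le2+x_i].
\end{align*}
Let $r=2\ln(10kL)=O(L)$. The terms with $x_i>r$ total at most $ke^{-r/2}=1/(10L)$. For the other
terms, note that $\Pr_\lambda[1\le Y\le2+x]\le\min\{1,e^{4+2x}\rho\}\le e^{2+x}\sqrt\rho$. Hence
$1/(10L)\le e^2\sqrt\rho\,(2+rA)$, and so $\rho=\Omega(\ell^{-2}L^{-4})$.

Finally, let $b\le b^*-\eta/2$ and $\Delta=\min\{b^*-b,1/\lambda\}$, so that $\lambda\Delta\ge\eta/4$.
An outcome with $Y\ge1$ has $W\le b^*-\Delta$. For such an outcome, the integrand of $D(b^*)$ exceeds
that of $D(b)$ by at least $\Delta e^{W-b^*}$. By \eqref{eq:tilt},
\[
\delta^*-D(b)\ge\lambda\Delta\,B_\lambda(b^*)\,
\E_\lambda\big[e^{-(1+1/(2\lambda))Y}\mathbf 1_{Y\ge1}\big]\ge\frac{\eta\rho}4\,B_\lambda(b).\qedhere
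\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar\lambda$ be the first of $\frac12,1,2,4,\ldots$ for which $\bar\lambda\ge8k/\eta$ or
$A(\bar\lambda)>C_1\ell$. Since $A(1/2)\le\ell$ and $A(2\lambda)\le4A(\lambda)$, we have
$A(\bar\lambda)\le\bar A:=4C_1\ell$. The interval $[1/2,\bar\lambda]$ contains the value of $\lambda$
from Lemma \ref{lem:tilt} whenever that lemma applies. Put $\alpha=\eta/(48C_1\ell^2L^4)$.

We test a number $b\in[0,24k/\eta]$ as follows. The function $\ln B_\lambda(b)$ is convex in
$\lambda$, with derivative $b-\E_\lambda W-1/\lambda=O(k/\eta)$. So bisection finds, in time $\tO(k)$,
a value $\lambda_b$ that minimizes $B_\lambda(b)$ on $[1/2,\bar\lambda]$ to within a factor of $2$. Let
$\tilde D$ be the estimate of Lemma \ref{lem:est} for $\lambda_b$, and \emph{accept} $b$ if
$\tilde D+\alpha B_{\lambda_b}(b)\le\delta^*$. The test takes time
\[
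\tO\big(k+\ell^2+\ell^{6/5}(\ell^2/\eta)^{2/5}\big)=\tO(k+\ell^2\eta^{-2/5}).
\]
It accepts only if $b\le b^*$. It always accepts if $\delta^*-D(b)\ge4\alpha B_\lambda(b)$ for some
$\lambda\in[1/2,\bar\lambda]$.

Run binary search on the interval $[0,\min\{\sum_i\epsilon_i,24k/\eta\}]$, moving the left endpoint
$b_-$ on acceptance and the right endpoint on rejection. Stop when the interval has length at most
$\eta/2$, and output $\epsilon^*=\sum_i\epsilon_i-b_-$. As $b_-\le b^*$, equation \eqref{eq:opt} gives
$\epsilon^*\ge\Opt(\delta_g)$. For the upper bound, note that $\E W\le k$, and therefore
\begin{equation}\label{eq:range}
1-D(b)\le\Pr[W>b/2]+e^{-b/2}\le4k/b .
\end{equation}

\textbf{Case 1: $\delta^*\le1/2$.} This includes the case $\delta_g\le1/2$. By \eqref{eq:range},
$b^*\le8k$. By Lemma \ref{lem:tilt}, every tested $b\le b^*-\eta/2$ is accepted. So
$b_-\ge\min\{\sum_i\epsilon_i,b^*\}-\eta$, which gives \eqref{eq:strong} and hence \eqref{eq:mv}.

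\textbf{Case 2: $\delta^*>1/2$.} Replacing $\delta_g$ by $e^{-\eta/2}\delta_g$ replaces $\delta^*$ by
some $\delta'\le\delta^*-\eta/6$. If $\delta'<0$, the upper bound in \eqref{eq:mv} is infinite.
Otherwise let $b'\ge0$ solve $D(b')=\delta'$. By \eqref{eq:range}, $b'\le24k/\eta$. Since
$B_{1/2}(b)=2$ and $8\alpha\le\eta/6$, every tested $b\le b'$ is accepted. So
$b_-\ge\min\{\sum_i\epsilon_i,b'\}-\eta$, which gives \eqref{eq:mv}.
\end{proof}

\section{Hardness of Approximating OptComp}

Both parts of Theorem \ref{thm:hard} come from one reduction. It is a quantitative counterpart of the
reduction from partition problems in \cite{MV16}. The instances that it produces have an exponentially
small $\delta_g$, but $k$ is only a small power of $1/\eta$.

\begin{lemma}\label{lem:red}
Assume the hypothesis of Theorem \ref{thm:hard}, and fix $m$. Given $n$ integers in $[0,R]$, where
$1\le R\le n^{2m}$, a target $t$, and $E\in[1/3,Rn^m]$, one can estimate the number of $m$-SUM
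solutions to within $E$ in randomized time $O_m(n^{C_2}(Rn^m/E)^c)$. The constant $C_2$ does not
depend on $m$.
\end{lemma}

\begin{proof}
Let the integers be $a_1,\ldots,a_n$. We may assume that $0\le t\le mR$ and that $n$ is large. Put
$M=mR+1$ and $h=1/(nM)$. Take $k=n$, $\delta_i=0$ and $w_i=2\epsilon_i=h(a_i+M)$. Then $w_i\ge1/n$ and
$1/2\le\sum_i\epsilon_i\le1$. The outcomes with $W=b_0:=h(t+mM)$ are exactly the solutions. Each of
them has the same known probability, which is $\Theta(2^{-n})$.

Every outcome has probability at most $e2^{-n}$, and an outcome with $W\le(m+2)/n$ has at most $m+2$
ones. So on $[0,(m+2)/n]$, both $D$ and its Lipschitz constant are at most $\Pi=6n^{m+2}2^{-n}$.

Let $0\le b\le(m+1)/n$ and $\eta\le1/n$, and run the assumed algorithm with some
$\delta_g\in[0,\Pi]$. If $\epsilon^*\le\sum_i\epsilon_i-b$, then \eqref{eq:mv} and \eqref{eq:opt} give
$D(b)\le\delta_g$. Otherwise they give $D(b+\eta)\ge e^{-\eta/2}\delta_g$, and hence
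$D(b)\ge\delta_g-2\eta\Pi$. So binary search over $\delta_g$ finds $D(b)$ to within $3\eta\Pi$, using
$O(\log(1/\eta))$ calls on inputs of length $O_m(n\log n)$.

Since $W\in h\Z$ and $e^bD(b)=\E\max\{e^b-e^W,0\}$, every $b\in h\Z$ satisfies
\[
\Pr[W\le b]=\frac{e^hD(b+h)-D(b)}{e^h-1}.
\]
So the values of $D$ at $b_0-h$, $b_0$ and $b_0+h$ determine $\Pr[W=b_0]$ to within $O(\eta\Pi/h)$.
This determines the number of solutions to within $O(\eta mRn^{m+3})$. Take $\eta$ to be a small
constant times $E/(mRn^{m+3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
For the first part, reduce the integers and the target modulo a random prime $P$ of order
$n^m\log^2n$. With high probability, no set of $m$ integers whose sum differs from the target has a
sum congruent to it. Apply Lemma \ref{lem:red} with $R=P$ and $E=1/3$ to the $m$ targets in $[0,mP)$
that are congruent to $t$. This decides the instance in time $n^{2cm+O(1)}$, where the $O(1)$ does not
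depend on $m$. For $c<1/4$ and large $m$, this is the claimed bound.

For the second part, take $R=\lfloor n^{m/2}\rfloor$ and $E=n^{(1/4-\kappa)m}$. The time is
$n^{c(5/4+\kappa)m+O(1)}$. If $c<2/5$, then $c(5/4+\kappa)<1/2-\kappa$ for small $\kappa>0$, and the
claim follows for large $m$.
\end{proof}

\end{document}
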